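\documentclass[prl,nofootinbib,preprintnumbers]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{{\Large The Largest Diphoton Signal of a Heavy Axion\\[0.5mm]
  in Theories without Low Landau Poles}\\[3mm] }
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The diphoton width of a heavy axion $a$ grows with the charges and Yukawa
couplings of the fermions in the loop, and both are restricted by Landau
poles. Existing limits on this width either assume a particular family of
models or leave the Yukawa coupling free. We derive limits that do neither.
At one loop, we prove that the largest Yukawa coupling of any renormalizable
theory runs at least as fast as that of the Wess--Zumino model, apart from
the usual gauge term, however many fields are present. This yields an upper
limit on $\Gamma(a\to\gamma\gamma)$ for arbitrary scalars and vector-like
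fermions with Standard Model gauge interactions. For any number of singlet
scalars coupled to any number of weak-singlet fermions, we obtain the exact
maximum in closed form and give a model that attains it. In this class, for
$M_a=750$~GeV, fermions no lighter than $1.5$~TeV and no Landau pole below
the reduced Planck mass, the largest leading-order diphoton cross section at
the 13~TeV LHC lies between $3.7$ and $5.1$~fb.
\end{abstract}

\maketitle

The diphoton excess seen near 750~GeV in the first 13~TeV data of the LHC did
not survive. With $139~{\rm fb}^{-1}$, ATLAS finds no significant deviation
from the Standard Model (SM). Its limits on the fiducial cross section of a
narrow spin-0 resonance range from $12.5$~fb at 160~GeV to about $0.03$~fb at
$2.8$~TeV~\cite{ATLAS}. To interpret such searches, or a future excess, one
needs to know how large a signal a weakly coupled theory can give.

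A simple source of such a signal was proposed by Pilaftsis~\cite{Pilaftsis}:
a heavy axion $a$ coupled to one coloured, weak-singlet, vector-like fermion.
He noted that a large electric charge enhances $a\to\gamma\gamma$ at the price
of a low Landau pole. This trade-off was studied in many specific
models~\cite{Franceschini,Models}, and two analyses come closest to ours.
Salvio, Staub, Strumia and Urbano~\cite{Salvio} maximized the width for one
real scalar and $N$ identical fermions. In the absence of new gauge forces,
they found that the best choice is $N=1$ with the largest allowed hypercharge.
Bae, Endo, Hamaguchi and Moroi~\cite{Bae} allowed arbitrary representations
and bounded the amplitude by the gauge beta functions. Their general bound
depends on the ratio of a mass to a Yukawa coupling, and they restricted the
Yukawa coupling only in examples.

In this note we bound the Yukawa couplings for an arbitrary field content.
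The difficulty is that extra fields can {\em slow down} the running of a
Yukawa coupling, and neutral fields can be added in any number without
affecting the one-loop gauge beta functions. We show that the possible gain
is nevertheless limited, and we find the optimal constants. Our main results
are the inequalities~(\ref{eq:three}) and~(\ref{eq:block}), the general
limit~(\ref{eq:general}) and the exact maximum~(\ref{eq:max}). As in
Refs.~\cite{Salvio,Bae}, we use one-loop amplitudes and one-loop
renormalization group (RG) equations. Thresholds are matched at tree level,
and electroweak symmetry breaking is neglected in the new sector.

The models we consider are renormalizable extensions of the SM by finitely
many scalars and vector-like (Dirac or Majorana) fermions, with no new gauge
bosons. In terms of canonically normalized real scalars $\phi_A$ and Weyl
fermions $\psi_j$, including those of the SM, the Yukawa Lagrangian is
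\begin{equation}
  \label{eq:L}
{\cal L}_{\rm Yuk}\ =\ -\,\frac12\, y^A_{jk}\,\phi_A\,\psi_j\psi_k\ +\ {\rm H.c.}\;,
\end{equation}
where the $y^A$ are complex symmetric matrices. One scalar mass eigenstate is
a CP-odd gauge singlet $a$ of mass $M_a$, and its couplings conserve CP. We fix
a mass $m\ge M_a/2$ and a cutoff $\Lambda$, and write
\begin{equation}
t\ =\ \ln(\mu/m)\;,\qquad L\ =\ \ln(\Lambda/m)\;.
\end{equation}
We call a model {\em admissible} if all new particles with SM gauge charges
have masses between $m$ and $\Lambda/e$, and all gauge and Yukawa couplings
are finite for $\mu<\Lambda$. An admissible model is of {\em singlet type} if,
in addition, the new fermions are SU(2)$_L$ singlets whose Yukawa interactions
involve only new fermions and gauge-singlet scalars. This is the setting of
Ref.~\cite{Pilaftsis}, extended to arbitrary numbers of fields, colours,
hypercharges, masses and Yukawa matrices.

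We normalize hypercharge by $Q=T_3+Y$. The symbols $\alpha_Y$, $\alpha_2$,
$\alpha_3$ and $\alpha=(\alpha_Y^{-1}+\alpha_2^{-1})^{-1}$ denote the couplings
at $\mu=m$. We assume throughout that
\begin{equation}
  \label{eq:range}
4\le L\le 35\;,\qquad \alpha_Y\le\frac1{90}\;,\qquad
\alpha_2\le\frac1{30}\;,\qquad \alpha_3\le\frac1{10}\;.
\end{equation}
The last three conditions hold for
$0.4~{\rm TeV}\lesssim m\lesssim 100~{\rm TeV}$. For $m=1.5$~TeV, the value
$L=35$ places $\Lambda$ at the reduced Planck mass.

Since $a$ is CP-odd, only fermions contribute to $a\to\gamma\gamma$ at one
loop. Let $f$ label the multiplets of mass eigenstates, with masses $m_f$ and
diagonal couplings $h_f\,a\bar F_f i\gamma_5F_f$. Let $q_f$ be the sum of $Q^2$
over the Dirac fermions in the multiplet.
Then~\cite{Steinberger,Pilaftsis,Franceschini}
\begin{equation}
  \label{eq:width}
\frac{\Gamma(a\to\gamma\gamma)}{M_a}\ =\ \frac{\alpha^2}{16\pi^3}\,
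\bigg|\sum_f q_f\,h_f\,{\cal F}(\tau_f)\bigg|^2\;,\qquad
{\cal F}(\tau)\ =\ \frac{\arcsin^2\!\sqrt\tau}{\sqrt\tau}\;,
\end{equation}
with $\tau_f=M_a^2/(4m_f^2)$. We shall also use $\tau_a=M_a^2/(4m^2)$,
$t_f=\ln(m_f/m)$ and $L_f=L-t_f\ge1$.

To bound the $h_f$, we start from the one-loop RG equation of a general
renormalizable theory~\cite{MV},
\begin{equation}
  \label{eq:RG}
16\pi^2\,\frac{dy^A}{dt}\ =\ \frac12\Big(y^By^{B\dagger}y^A+y^Ay^{B\dagger}y^B\Big)
\,+\,2\,y^By^{A\dagger}y^B\,+\,G^{AB}y^B\,-\,3\Big(C^Ty^A+y^AC\Big)\;.
\end{equation}
Here $B$ is summed over, $G^{AB}={\rm Re\,Tr}\,(y^{A\dagger}y^B)$ is positive
semi-definite, and $C=\sum_i g_i^2C_i$ is built from the quadratic Casimir
operators $C_i$ of the fermions. The vertex term $2y^By^{A\dagger}y^B$ has no
definite sign. For instance, if $y^1$ is an imaginary multiple of the unit
matrix, each further scalar with a real $y^B$ adds $-(y^B)^2y^1$ to the equation
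for $y^1$. Hence a bound derived for a small model does not automatically hold
in its extensions.

The quantity that can be controlled is the largest Yukawa coupling in any
direction of field space,
\begin{equation}
  \label{eq:h}
h(t)\ =\ \max_{|v|=1}\,\big\|v_A\,y^A(t)\big\|\;,
\end{equation}
where $v$ is a real vector and $\|\cdot\|$ is the largest singular value. Let
$c(t)$ be the largest eigenvalue of $C$. We claim that {\em for any gauge
group and any numbers of scalars and fermions,}
\begin{equation}
  \label{eq:three}
16\pi^2\,\frac{dh}{dt}\ \ge\ 3\,h^3\,-\,6\,c\,h\;.
\end{equation}
Between thresholds $h$ is locally Lipschitz, and the inequality holds wherever
the derivative exists, i.e.\ almost everywhere.

We prove it by evaluating the flow at the maximizing direction, a device
familiar from maximum principles for tensors~\cite{Hamilton}. Fix $t$ and
rotate the scalars so that the maximum in~(\ref{eq:h}) occurs at
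$v=(1,0,\dots,0)$. By Takagi's factorization, a unitary rotation of the fermions
gives
\begin{equation}
  \label{eq:diag}
y^1\ =\ {\rm diag}\,(x_1,x_2,\dots)\;,\qquad h=x_1\ge x_2\ge\dots\ge0\;.
\end{equation}
In this fixed basis, $h(t')-{\rm Re}\,y^1_{11}(t')$ is non-negative and
vanishes at $t'=t$. Therefore $dh/dt={\rm Re}\,dy^1_{11}/dt$. Define
\begin{equation}
R_k\ =\ \sum_B\big({\rm Re}\,y^B_{1k}\big)^2\;,\qquad
I_k\ =\ \sum_B\big({\rm Im}\,y^B_{1k}\big)^2\;.
\end{equation}
Equation~(\ref{eq:h}) implies $|v_By^B_{1k}|\le h$ for every real unit vector
$v$. Taking $v$ along the real or the imaginary part of $y^B_{1k}$, we get
\begin{equation}
  \label{eq:RI}
R_k\ \le\ h^2\;,\qquad I_k\ \le\ h^2\;,
\end{equation}
irrespective of the number of scalars. Since $y^1_{11}=h$, it follows that
$R_1=h^2$ and that ${\rm Re}\,y^B_{11}=0$ for $B\ne1$. The scalar self-energy
term in~(\ref{eq:RG}) thus contributes $G^{11}h=h\sum_kx_k^2$. The fermion
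self-energy term contributes $h\sum_k(R_k+I_k)$, and the vertex term
$2\sum_kx_k(R_k-I_k)$. Altogether,
\begin{equation}
  \label{eq:sum}
16\pi^2\,\frac{dh}{dt}\ =\ \sum_k\Big[\,h\,x_k^2+(h+2x_k)\,R_k+(h-2x_k)\,I_k\Big]
\,-\,6\,C_{11}\,h\;.
\end{equation}
For $k=1$, the bracket equals $4h^3-hI_1\ge3h^3$. Every other bracket is
non-negative. This is evident if $x_k\le h/2$, whilst for $x_k>h/2$ the bracket
is at least
\begin{equation}
  \label{eq:square}
h\,x_k^2+(h-2x_k)\,h^2\ =\ h\,(h-x_k)^2\ \ge\ 0\;.
\end{equation}
As $C_{11}\le c$, this proves~(\ref{eq:three}). The coefficient 3 cannot be
improved. One neutral Weyl fermion with $y^1=h$ and $y^2=ih$, which is the
Yukawa sector of the Wess--Zumino model~\cite{WZ}, gives equality.

In a model of singlet type, a stronger inequality holds for each
representation separately. Consider all Dirac fermions with a given hypercharge
$Y\ne0$ and a given colour representation of dimension $d$. Write their
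couplings as $-\phi_A\bar F_{Rj}\,z^A_{jk}F_{Lk}+{\rm H.c.}$, where $j,k$ are
flavour indices. Define $h$ by~(\ref{eq:h}) with $z^A$ in place of $y^A$, and
let $c=g_Y^2Y^2+g_3^2C_3$. Then, {\em whatever other fermions the singlets
couple to,}
\begin{equation}
  \label{eq:block}
16\pi^2\,\frac{dh}{dt}\ \ge\ (2d+2)\,h^3\,-\,6\,c\,h\;.
\end{equation}
Indeed, the $z^A$ obey~(\ref{eq:RG}) with $C=c$, and the other fermions enter
only through a positive semi-definite addition to $G^{AB}$. A singular value
decomposition brings the maximizing matrix $z^1$ to the form~(\ref{eq:diag}).
As before, ${\rm Re}\,z^B_{11}=0$ for $B\ne1$, and now
$G^{11}\ge2d\sum_kx_k^2$. In terms of
$S^\pm_k=\frac14\sum_B|z^B_{1k}\pm z^{B*}_{k1}|^2$, the fermion self-energy term
is $h\sum_k(S^+_k+S^-_k)$ and the vertex term is $2\sum_kx_k(S^+_k-S^-_k)$.
Hence
\begin{equation}
16\pi^2\,\frac{dh}{dt}\ \ge\ \sum_k\Big[\,2d\,h\,x_k^2+(h+2x_k)\,S^+_k
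+(h-2x_k)\,S^-_k\Big]\,-\,6\,c\,h\;.
\end{equation}
The argument leading to~(\ref{eq:RI}), applied to the real and imaginary parts
of $\frac12(z^B_{1k}-z^{B*}_{k1})$, gives $S^-_k\le2h^2$. So each bracket with
$k>1$ is non-negative, by~(\ref{eq:square}) and $d\ge1$. For $k=1$ the real part
vanishes, so that $S^-_1\le h^2$, whereas $S^+_1=h^2$. The first bracket is
therefore at least $(2d+2)h^3$, which proves~(\ref{eq:block}). Equality holds
for one fermion multiplet coupled to one complex singlet, as in the KSVZ axion
model~\cite{KSVZ}. That beta function is well known; what~(\ref{eq:block}) adds
is that no enlargement of the singlet sector can lower it.

Both inequalities can be integrated. Let $\kappa$ stand for $3$ or $2d+2$, and
suppose that a constant $\omega$ satisfies
\begin{equation}
  \label{eq:omega}
\frac{3}{4\pi^2}\,(L-t)\,c(t)\ \le\ \omega\qquad\mbox{for}\quad t_f\le t<L\;.
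\end{equation}
If $h(t_f)>0$, the positive function $u=(L-t)^\omega/h^2$ obeys
$du/dt\le-\kappa(L-t)^\omega/(8\pi^2)$. At a threshold, the Yukawa tensor of
the low-energy theory is the restriction of the high-energy one to the light
mass eigenstates. A restriction cannot increase the maximum~(\ref{eq:h}), so
$u$ can only jump downwards as $t$ increases. Integrating from $t_f$ to $L$, we
find
\begin{equation}
  \label{eq:hf}
h_f^2\ \le\ h^2(t_f)\ \le\ \frac{8\pi^2\,(1+\omega)}{\kappa\,L_f}\;.
\end{equation}
The wave-function renormalization of the scalars between $m_f$ and $m$ may be
included in $h_f$ without spoiling this bound. Since $G^{AB}$ is positive
semi-definite, it can only shorten the vector of scalar--photon couplings as
the scale is lowered.

We next determine $\omega$. The gauge couplings obey
$d(8\pi^2/g_i^2)/dt=-b_i(t)$, where $b_i(t)$ is non-decreasing and
$b_i^{\rm SM}=(41/6,\,-19/6,\,-7)$ for $i=Y,2,3$. Thus $8\pi^2/g_i^2$ is concave
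and non-negative on $[0,L]$. It is therefore no smaller than $b_i(t)(L-t)$, and
no smaller than $\hat b_i(L-t)$, where $\hat b_i=2\pi/(\alpha_iL)$. For a given
fermion, the group factor $i$ contributes to the left-hand side
of~(\ref{eq:omega}) an amount
\begin{equation}
  \label{eq:omegai}
\omega_i\ \le\ \frac{6\,C_i}{\max\{\hat b_i,\,b_i(t)\}}\;,
\end{equation}
with $C_Y=Y^2$. By~(\ref{eq:range}), $\hat b_2>5.38$ and $\hat b_3>1.795$. A new
multiplet with $N$ Weyl components, counting its vector-like partner, adds
$\frac23NC_i/n_i$ to $b_i$, where $n_i=1,3,8$ is the dimension of the group.
Above its threshold we thus have
\begin{equation}
  \label{eq:omegaN}
\omega_Y\le\frac9N\;,\qquad
\omega_2\le\min\bigg\{\frac{6C_2}{5.38}\,,\ \frac{27}{N-57/(4C_2)}\bigg\}\;,\qquad
\omega_3\le\min\bigg\{\frac{6C_3}{1.795}\,,\ \frac{72}{N-84/C_3}\bigg\}\;,
\end{equation}
where the second entries apply when their denominators are positive.

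For the colour representations ${\bf 3}$, ${\bf 6}$ and ${\bf 8}$, with
$C_3=4/3$, $10/3$ and $3$, we use the first entry. For the ${\bf 10}$ we use
the second, with $N\ge20$ and $C_3=6$. All larger representations have $N\ge27$
and $C_3\ge16/3$. This gives
\begin{equation}
  \label{eq:omega3}
\omega_3\ \le\ 4.46,\quad 11.15,\quad 10.03,\quad 12,\quad 6.4
\qquad\mbox{for}\qquad d\ =\ 3,\quad 6,\quad 8,\quad 10,\quad d\ge15\;.
\end{equation}
Now let $n$ be the dimension of the SU(2)$_L$ representation, so that
$C_2=(n^2-1)/4$. A coloured multiplet has $N\ge6n$. Hence $\omega_2+\omega_Y$
is at most $1.5$ for $n=1$, at most $2.24+0.75$ for $n=2,3$, and at most
$1.34+0.38$ for $n\ge4$. A colourless multiplet has $\omega_Y\le4.5$ and
$\omega_2\le6.7$, where we use the first entry in~(\ref{eq:omegaN}) for $n\le5$
and the second for $n\ge6$. For the SM fermions, (\ref{eq:omegai}) gives
$\sum_i\omega_i<7$. Consequently, $\omega=15$ satisfies~(\ref{eq:omega}) in
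every admissible model.

We can now return to the width~(\ref{eq:width}). As observed in
Ref.~\cite{Bae}, the weights $q_f$ also govern the gauge running: the multiplet
$f$ adds $\frac43q_f$ to $b_Y+b_2$. The absence of gauge Landau poles below
$\Lambda$ therefore requires
\begin{equation}
  \label{eq:charges}
\sum_f q_f\,L_f\ \le\ \frac34\,\Delta\,L\;,\qquad
\Delta\ =\ \frac{2\pi}{\alpha L}-\frac{11}{3}\;.
\end{equation}
For weak singlets the whole contribution goes to $b_Y$, and $\Delta$ may be
replaced by $\Delta_Y=\hat b_Y-41/6$.

Suppose that $|h_f|\le\bar h\,L/L_f$ for some constant $\bar h$ and all $f$ with
$q_f\ne0$. Since ${\cal F}(\tau)/\sqrt\tau$ is increasing, we have
${\cal F}(\tau_f)\le e^{-t_f}{\cal F}(\tau_a)$. Moreover,
$e^{-t_f}(L/L_f)^2\le1$, because its logarithm is convex in $t_f$, vanishes at
$t_f=0$ and is negative at $t_f=L-1$ for $L\ge4$. It follows that
$|h_f|{\cal F}(\tau_f)\le\bar h\,{\cal F}(\tau_a)L_f/L$,
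and~(\ref{eq:charges}) yields
\begin{equation}
  \label{eq:master}
\frac{\Gamma(a\to\gamma\gamma)}{M_a}\ \le\
\frac{9\,\alpha^2\Delta^2\,\bar h^2}{256\,\pi^3}\;{\cal F}^2(\tau_a)\;.
\end{equation}
By~(\ref{eq:hf}) with $\kappa=3$ and $\omega=15$, we may take
$\bar h^2=128\pi^2/(3L)$. Thus {\em every admissible model satisfies}
\begin{equation}
  \label{eq:general}
\frac{\Gamma(a\to\gamma\gamma)}{M_a}\ \le\ \frac{6\pi}{L^3}\,
\bigg(1-\frac{11\,\alpha L}{6\pi}\bigg)^{2}\,{\cal F}^2(\tau_a)\;.
\end{equation}
No charge, multiplicity or Yukawa coupling appears on the right-hand side.

For models of singlet type we can go further and find the maximum itself.
Define
\begin{equation}
  \label{eq:defs}
\xi\ =\ \frac{41\,\alpha_YL}{12\pi}\;,\qquad
\omega_0\ =\ \frac92\,\frac{\Delta_Y}{41/6+\Delta_Y}\ =\ \frac92\,(1-\xi)\;,\qquad
h_0^2\ =\ \frac{2\pi^2\,(1+\omega_0)}{L}\;.
\end{equation}
From~(\ref{eq:range}) we have $2.596<\omega_0<4.5$. Take a charged multiplet $f$
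with colour dimension $d$, so that $q_f=dY^2$. Equation~(\ref{eq:charges})
implies $\frac43q_f\le\Delta_YL/L_f$. For $t\ge t_f$, (\ref{eq:omegai}) then
gives
\begin{equation}
\omega_Y\ \le\ \frac{9}{2d}\;\frac{4q_f/3}{41/6+4q_f/3}\ \le\
\frac{\omega_0}{d}\,\frac{L}{L_f}\;.
\end{equation}
Let $\bar\omega_3$ be the bound listed in~(\ref{eq:omega3}), with
$\bar\omega_3=0$ for $d=1$. Using~(\ref{eq:hf}) with $\kappa=2d+2$, we obtain
\begin{equation}
  \label{eq:hfsinglet}
h_f^2\ \le\ \frac{8\pi^2L}{L_f^2}\;\frac{1+\omega_0/d+\bar\omega_3}{2d+2}
\ \le\ h_0^2\,\frac{L^2}{L_f^2}\;.
\end{equation}
The last step is an equality for $d=1$. For $d\ge3$, it is equivalent to
\begin{equation}
\bar\omega_3\ \le\ \frac{d-1}{2}\,+\,\omega_0\,\bigg(\frac{d+1}{2}-\frac1d\bigg)\;.
\end{equation}
The right-hand side increases with $d$, and exceeds $5.3$, $11.15$ and $14.8$
for $d=3$, $6$ and $8$, so the condition follows from~(\ref{eq:omega3}). We may
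therefore set $\bar h=h_0$ and $\Delta\to\Delta_Y=2\pi(1-\xi)/(\alpha_YL)$
in~(\ref{eq:master}). With $\cos^2\theta_w=\alpha/\alpha_Y$, we conclude that
{\em every model of singlet type has
$\Gamma(a\to\gamma\gamma)\le\Gamma_{\rm max}$, where}
\begin{equation}
  \label{eq:max}
\frac{\Gamma_{\rm max}}{M_a}\ =\ \frac{9\pi\cos^4\theta_w}{64}\;
\frac{(1-\xi)^2\,(11-9\,\xi)}{L^3}\;{\cal F}^2(\tau_a)\;.
\end{equation}

This value is attained. Take one complex singlet $\Phi=(\rho+ia)/\sqrt2$ and
one colourless Dirac fermion $F$ with $Y^2=\frac34\Delta_Y$, interacting through
\begin{equation}
  \label{eq:model}
{\cal L}_{\rm int}\ =\ -\,\Big(\sqrt2\,h_F\,\Phi\,\bar F_RF_L+{\rm H.c.}\Big)
\,-\,\lambda\,|\Phi|^4\;.
\end{equation}
Soft terms, which do not enter the RG equations of dimensionless couplings,
give the mass $M_a$ to $a$ and the mass $m$ to $F$ and $\rho$. In this model
$b_Y=\hat b_Y$, so $g_Y^2=8\pi^2/[\hat b_Y(L-t)]$ is finite for $t<L$. The
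Yukawa coupling obeys~(\ref{eq:block}) with $d=1$ and an equality sign:
\begin{equation}
\frac{dh_F^2}{dt}\ =\ \frac{h_F^4}{2\pi^2}\,-\,\frac{\omega_0\,h_F^2}{L-t}\;.
\end{equation}
This equation has the solution $h_F^2(t)=h_0^2L/(L-t)$, a trajectory of fixed
$h_F/g_Y$ of the Pendleton--Ross kind~\cite{PR}. The SM Yukawa couplings remain
finite, as the larger $g_Y$ only damps them. The model is therefore of singlet
type, and inserting $q_f=\frac34\Delta_Y$ and $h_f=h_0$ in~(\ref{eq:width})
gives exactly~(\ref{eq:max}).

The quartic coupling of $\Phi$ is no obstacle. Its equation,
$16\pi^2d\lambda/dt=20\lambda^2+8h_F^2\lambda-8h_F^4$, is solved by
$\lambda=\ell h_F^2$, where $\ell\approx\frac12$ is the positive root of
$20\ell^2+8\omega_0\ell/(1+\omega_0)=8$. So $\lambda$ can be kept positive and
finite up to $\Lambda$. We have treated $Y$ as a free parameter. If it is
quantized, (\ref{eq:max}) remains an upper limit, and is attained at those
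cutoffs for which $(3\Delta_Y/4)^{1/2}$ is an allowed charge.

For comparison, the ungauged family of Ref.~\cite{Salvio} has $\kappa=2N+3$.
Its best member, $N=1$, reaches $\frac45\Gamma_{\rm max}$. The CP-even partner
of the axion thus raises the maximal width by 25\%, and~(\ref{eq:max}) shows
that no further singlets, flavours, colours or mass splittings can raise it any
more.

We now turn to the LHC. At leading order and for a narrow resonance, the signal
cross section is~\cite{Franceschini}
\begin{equation}
  \label{eq:sigma}
\sigma(pp\to a\to\gamma\gamma)\ =\ \frac{\Gamma(a\to\gamma\gamma)}{s\,M_a}\,
\sum_{p}C_{p\bar p}\,B(a\to p\bar p)\;,
\end{equation}
where $p$ runs over the partons. For $M_a=750$~GeV and $\sqrt s=13$~TeV, the
largest of the luminosity factors $C_{p\bar p}$ is
$C_{gg}=2137$~\cite{Franceschini}. As the branching fractions sum to at most
one, every model of singlet type obeys
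\begin{equation}
  \label{eq:upper}
\sigma\ \le\ \sigma_+\ \equiv\ \frac{C_{gg}}{s}\,\frac{\Gamma_{\rm max}}{M_a}
\ \approx\ 4.92\times10^6~{\rm fb}\times\frac{\Gamma_{\rm max}}{M_a}\;.
\end{equation}
In the same way, (\ref{eq:general}) gives a limit $\sigma_{\rm gen}$ for all
admissible models. For numerical values we adopt the mass $m=1.5$~TeV used in
Ref.~\cite{Pilaftsis}, with $\alpha_Y^{-1}=95.4$, $\alpha^{-1}=126.4$ and
$\alpha_3=0.085$, and take $15\le L\le35$.

To approach $\sigma_+$, the axion must also couple to gluons. Let us add
to~(\ref{eq:model}) three Dirac colour octets with $Y=0$. Two of them have mass
$m$ and couple to $\Phi$ in the same way as $F$, with strength $h_8$. The third
has no Yukawa coupling, and its mass is fixed by $L_f=(2\pi/\alpha_3-L)/4$,
which lies between $1$ and $L$. Then $b_3$ equals 1 below this threshold and 5
above it, $g_3$ diverges exactly at $\Lambda$, and $g_3^2\ge8\pi^2/[5(L-t)]$.
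Equation~(\ref{eq:RG}) becomes
\begin{equation}
  \label{eq:two}
16\pi^2\,\frac{d\ln h_F^2}{dt}\ =\ 8h_F^2+64h_8^2-\frac{16\pi^2\omega_0}{L-t}\;,\qquad
16\pi^2\,\frac{d\ln h_8^2}{dt}\ =\ 4h_F^2+68h_8^2-36g_3^2\;.
\end{equation}
For $0<\epsilon\le\frac12$, consider the trial functions
\begin{equation}
  \label{eq:trial}
h_F^2\ =\ (1-\epsilon)\,\frac{h_0^2L}{L-t}\;,\qquad
h_8^2\ =\ \frac{\epsilon}{8}\,\frac{h_0^2L}{L-t}\;.
\end{equation}
They satisfy the first equation exactly. In the second, the left-hand side
exceeds the right-hand side, because
$(1+\omega_0)(8+9\epsilon)<68.75<16+288/5$. Each right-hand side
in~(\ref{eq:two}) increases with the other coupling. By the comparison
principle, the true solution with the same values at $t=0$ stays
below~(\ref{eq:trial}), so the model is of singlet type.

Its diphoton width is $(1-\epsilon)\Gamma_{\rm max}$. The $\gamma\gamma$,
$Z\gamma$ and $ZZ$ widths add up to
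$\Gamma_{\rm ew}=\Gamma(a\to\gamma\gamma)/\cos^4\theta_w$, and
$\Gamma(a\to gg)/M_a=\alpha_3^2(6h_8)^2{\cal F}^2(\tau_a)/(2\pi^3)$~\cite{Pilaftsis,Franceschini}.
Therefore
\begin{equation}
\frac{\Gamma_{\rm ew}}{\Gamma(a\to gg)}\ =\ \delta^2\,\frac{1-\epsilon}{\epsilon}\;,
\qquad \delta\ \equiv\ \frac{\alpha_YY^2}{6\,\alpha_3}\ <\ 1\;.
\end{equation}
Choosing $\epsilon=\delta/(1+\delta)$, we find that gluon fusion alone gives
\begin{equation}
  \label{eq:lower}
\sigma_-\ =\ \frac{\sigma_+}{(1+\delta)^2}\;.
\end{equation}
The largest cross section among models of singlet type thus lies between
$\sigma_-$ and $\sigma_+$. Table~\ref{tab:values} lists the values. In
particular, no such model reaches 15~fb at leading order if it is free of
Landau poles up to the reduced Planck mass. The production cross section of
15~fb quoted in Ref.~\cite{Pilaftsis}, for $h_F=0.1$ and $m_F=10\,m_t$, came
from a rescaling of Higgs production that omits the fall of the gluon
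luminosity with mass. With the inputs used here, that point has
$\sigma(pp\to a)\approx0.07$~fb.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$L$ & $\Lambda$ [GeV] & $Y$ & $h_0$ & $\Gamma_{\rm max}/M_a$ &
$\sigma_-$ [fb] & $\sigma_+$ [fb] & $\sigma_{\rm gen}$ [fb]\\ \hline
15 & $4.9\times10^{9}$  & 4.98 & 2.50 & $3.2\times10^{-5}$ & 68   & 156  & 1550\\
25 & $1.1\times10^{14}$ & 3.59 & 1.82 & $4.5\times10^{-6}$ & 14   & 22   & 303\\
35 & $2.4\times10^{18}$ & 2.78 & 1.45 & $1.0\times10^{-6}$ & 3.76 & 5.05 & 99
\end{tabular}
\end{ruledtabular}
\caption{\it Values of the closed-form expressions for $M_a=750$~GeV,
$m=1.5$~TeV and $\sqrt s=13$~TeV. The charge $Y$ and the coupling $h_0$ refer
to the model~(\ref{eq:model}). The cross sections are at leading order; a
typical QCD correction factor for gluon fusion is
$1.5$~\cite{Franceschini}.}\label{tab:values}
\end{table}

Inequality~(\ref{eq:three}) has uses beyond axion physics. Coleman and
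Gross~\cite{CG} showed that no renormalizable theory without non-Abelian gauge
fields is asymptotically free. For Yukawa theories without gauge fields,
(\ref{eq:three}) gives a sharp quantitative form of this statement: the
one-loop Landau pole occurs no later than $\ln(\Lambda/\mu)=8\pi^2/[3h^2(\mu)]$,
whatever the field content. Likewise, every one-loop scalar--fermion fixed
point in $4-\varepsilon$ dimensions has $h^2\le8\pi^2\varepsilon/3$. This
complements the bounds of Pannell and Stergiou~\cite{PS}, which concern other
invariants and grow with the number of scalars. New gauge forces are also
covered by~(\ref{eq:three}) and~(\ref{eq:hf}), once their Casimir operators are
included in $c$. They can, however, make $\omega$ large, in line with the
enhancement found in Ref.~\cite{Salvio}. This is why we excluded them
in~(\ref{eq:general}) and~(\ref{eq:max}).

In conclusion, the absence of Landau poles bounds the diphoton width of a heavy
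axion independently of the new scalar and vector-like fermion content. For the
whole class of models that extends Ref.~\cite{Pilaftsis} by further singlet
scalars and weak-singlet fermions, the maximum is exactly~(\ref{eq:max}), and
one complex singlet with one Dirac fermion attains it. The general
limit~(\ref{eq:general}) is 10 to 20 times larger for the cutoffs in
Table~\ref{tab:values}, and we do not claim that its constant is optimal. All
these statements hold at one loop; higher orders, which matter close to
$\Lambda$, have not been included. Further requirements, such as small couplings
at the cutoff, vacuum stability or direct searches for the new fermions, can
only lower the attainable signal.

\end{document}
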